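\documentclass[11pt,reqno]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fq}{\mathfrak q}
\newcommand{\gl}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{{\rm loc}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

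\begin{document}

\title[Isospectral potentials of first order systems]{Spectral functions and
isospectral potentials of first order systems on the half line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the inverse spectral problem for the operator
\[ B\frac1i\frac{d}{dx}+Q(x),\qquad B=\diag(B_1,-B_2),\]
on $[0,\infty)$. Here $B_1,B_2$ are arbitrary positive definite $n\times n$
matrices and $Q$ is an arbitrary locally integrable self--adjoint potential.
No transformation operator is assumed to exist.

An increasing matrix function $\sigma$ is a spectral function if and only if
the Fourier transform of $d\sigma$ differs from the free one by a locally
integrable function. The two diagonal $n\times n$ blocks of $Q$ are free
parameters: for every such $\sigma$ and every choice of these blocks there is
exactly one potential. The correspondence preserves the classes $L^p_\loc$,
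$1\le p\le\infty$, and $C^k$, $0\le k\le\infty$.

In particular, $\sigma$ determines a potential which is off--diagonal with
respect to the eigenspaces of $B$ precisely when $B_1$ and $B_2$ are scalar.
We also prove a conjecture of Lesch and Malamud.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $B_1,B_2$ be positive definite $n\times n$ matrices. The subject of this
paper is the operator
\begin{equation}\label{L}
 L=B\frac1i\frac d{dx}+Q(x),\qquad
 B=\begin{pmatrix}B_1&0\\0&-B_2\end{pmatrix},\quad
 Q=Q^*=\begin{pmatrix}Q_{11}&Q_{12}\\Q_{21}&Q_{22}\end{pmatrix},
\end{equation}
on $\R_+=[0,\infty)$, with locally integrable $Q$ and with the self--adjoint
boundary condition
\begin{equation}\label{bc}
 f^-(0)=Hf^+(0),\qquad B_1=H^*B_2H .
\end{equation}
The superscripts $+$ and $-$ denote the upper and lower half of a vector in
$\C^{2n}$. Let $Y(x,\gl)$ solve $LY=\gl Y$, $Y(0,\gl)=\binom IH$. The
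\emph{spectral function} is the increasing $n\times n$ matrix function
$\sigma$ for which $f\mapsto\int_0^\infty Y(x,\gl)^*f(x)dx$ is unitary from
$L^2(\R_+,\C^{2n})$ onto $L^2_\sigma(\R)$. Increasing functions are always
taken right--continuous with $\sigma(0)=0$. For $Q=0$ the spectral function is
$\sigma_0(\gl)=\frac1{2\pi}B_1^{-1}\gl$. The inverse problem asks which
functions $\sigma$ occur, and which potentials belong to a given $\sigma$.

For Dirac systems ($B_1=B_2=I$, $Q_{11}=Q_{22}=0$) the problem goes back to
M.~Krein \cite{Kr} and to M.~Gasymov and B.~Levitan \cite{GL}. In that case
the correspondence between potentials and Krein's accelerants is now known for
continuous potentials \cite{AGKLS} and for $L^p$ potentials,
$1\le p<\infty$ \cite{MP}; see also \cite{De,Sa}.

General matrices $B$ were taken up by M.~Lesch and M.~Malamud \cite{LM}. They
work with continuous potentials which are \emph{off--diagonal}, meaning that
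the compression of $Q$ to each eigenspace of $B$ vanishes. They also require a
triangular transformation operator, and call such systems the class $(T_B)$.
This requirement is automatic if $B_1$ and $B_2$ are scalar. Their main
theorem \cite[Theorem 5.2]{LM} assigns exactly one potential of class $(T_B)$
to each $\sigma$ satisfying two conditions, which we recall in Section
\ref{sec7}. It says nothing about potentials outside this class.

Our purpose is to answer both questions for all $B$ and all $Q$. Let $\cX$ be
one of the spaces
\[ L^p_\loc(\R_+),\quad 1\le p\le\infty,\qquad C^k(\R_+),\quad 0\le k\le\infty.\]
Denote by $\cS(\cX)$ the set of increasing $n\times n$ matrix functions
$\sigma$ of at most polynomial growth for which the distribution
\begin{equation}\label{g}
 g(t)=\int_\R e^{-i\gl t}\,d(\sigma-\sigma_0)(\gl)
\end{equation}
is a locally integrable function on $\R$ that agrees almost everywhere on
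$\R_+$ with a function of class $\cX$. One has $g(-t)=g(t)^*$, and a jump at
$t=0$ is allowed. We prove (Theorem \ref{main}) that
\begin{equation}\label{bij}
 Q\longmapsto(\sigma,Q_{11},Q_{22})
\end{equation}
\emph{is a bijection from the self--adjoint potentials of class $\cX$ onto the
set of all triples in which $\sigma\in\cS(\cX)$ and $Q_{11},Q_{22}$ are
self--adjoint of class $\cX$.} This describes the set of spectral functions
and parametrizes every isospectral set.

\bigskip
The plan is the following. In Sections \ref{sec2} and \ref{sec3} we replace
$\sigma$ by a contractive Weyl function $S$, which obeys a Riccati equation
in $x$. In Section \ref{sec4} we study the Fourier transform of that equation.
This gives necessity, uniqueness, regularity and local existence. The method is
that of B.~Simon's $A$--equation \cite{Si}, which F.~Gesztesy and
A.~Sakhnovich \cite{GS} carried over to Dirac systems with $C^1$ potentials.

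Global existence is harder, since no linear equation of Gelfand--Levitan type
is at our disposal when $Q_{11},Q_{22}$ are prescribed. For square integrable
data a trace formula excludes blow--up, as in the layer stripping method of
J.~Sylvester, D.~Winebrenner and F.~Gylys-Colwell \cite{SWG}. For data which
are merely integrable both sides of the trace formula may be infinite. In
Section \ref{sec5} we therefore prove a pointwise quadratic bound for the
error made by linearizing the direct map (Proposition \ref{key}). This is the
main new tool. It yields a trace inequality relative to a small integrable
background.

Section \ref{sec6} contains the main theorem. In Section \ref{sec7} we decide
when $\sigma$ determines an off--diagonal potential, and we prove the
conjecture of \cite{LM} that the first of their two conditions can be dropped.
We also point out that the necessity statement of \cite[Theorem 5.2]{LM} needs
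a correction, because $g$ may jump at the origin.

\bigskip
Several other works treat systems with more than one propagation speed.
Malamud \cite{Ma} proves uniqueness on a finite interval from a part of the
monodromy matrix. D.~Arov and H.~Dym \cite{AD} supplement spectral data by a
chain of inner functions. O.~Waagaard and J.~Skaar \cite{WS} give a layer
stripping algorithm for multimode waveguides and discuss the ambiguity caused
by codirectional coupling, which is the role played here by $Q_{11},Q_{22}$.

The closest results concern second order $2\times2$ systems with two speeds
and smooth coefficients. M.~Belishev, A.~Blagovestchenskii and S.~Ivanov
\cite{BBI,BI} characterize their response functions and parametrize the
solutions by an auxiliary function. Rakesh and P.~Sacks \cite{RS} prove
uniqueness and stability when some of the coefficients are given. We know of
no earlier global existence theorem for several speeds with arbitrarily
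prescribed diagonal blocks.

\section{Preliminaries}\label{sec2}

For a matrix $X$ we write $\|X\|$ for the operator norm and $|X|$ for the sum
of the moduli of the entries. The $L^p$ norm $\|\cdot\|_p$ of a matrix function
is the sum of the norms of its entries. A \emph{Schur function} is an analytic
matrix function on the upper half plane $\C_+$ with $\|S(\gl)\|\le1$.
Functions in $H^\infty=H^\infty(\C_+)$ are identified with their boundary values.

If $f(\gl)=\int e^{i\gl t}A(t)dt$ with a tempered distribution $A$, we write
$f=\widehat A$ and call $A$ the \emph{amplitude} of $f$. Functions in
$H^\infty$, and analytic functions on $\C_+$ with nonnegative real part, have
amplitudes supported in $\R_+$. Their products correspond to convolutions. If
such an amplitude is locally integrable, then $f(i\eta)\to0$ as
$\eta\to\infty$, as one sees by splitting it with a smooth cut--off. Functions
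of $t\in\R_+$ are extended by zero to $t<0$.

A constant block diagonal unitary change of variables only conjugates $\sigma$
by a unitary matrix. So we may assume that
\[ B_1^{-1}=\mu=\diag(\mu_1,\dots,\mu_n),\qquad
   B_2^{-1}=\nu=\diag(\nu_1,\dots,\nu_n),\]
with $\mu_1\le\dots\le\mu_n$ and $\nu_1\le\dots\le\nu_n$. Put
$D=\diag(\mu,\nu)$, $J=\diag(I,-I)$ and
\[ P=D^{1/2}QD^{1/2}=\begin{pmatrix}V&q^*\\q&W\end{pmatrix}.\]
Prescribing $Q_{11},Q_{22}$ means prescribing the self--adjoint functions
$V,W$. For $z=D^{-1/2}f$ the equation $Lf=\gl f$ reads
\begin{equation}\label{sys}
 z'=iJ(\gl D-P)z ,
\end{equation}
and \eqref{bc} becomes $z^-(0)=Uz^+(0)$ with the unitary matrix
$U=B_2^{1/2}HB_1^{-1/2}$. Solutions of \eqref{sys} satisfy
\begin{equation}\label{flux}
 (z^*Jz)'=-2\im\gl\;z^*Dz .
\end{equation}

Let $\cC X=\nu X+X\mu$. This operator multiplies the entry $X_{jk}$ by
$c_{jk}=\nu_j+\mu_k$. We put $c_-=c_{11}$ and
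$c_+=c_{nn}=\|B_1^{-1}\|+\|B_2^{-1}\|$. The relation $z^-=Sz^+$ is preserved
by \eqref{sys} if and only if
\begin{equation}\label{ric}
 S'=-i\gl\,\cC S+i(q+N),\qquad N=WS+SV+Sq^*S .
\end{equation}
In integrated form this is
\begin{equation}\label{int}
 S(x)=e^{i\gl(b-x)\cC}S(b)-i\int_x^be^{i\gl(y-x)\cC}(q+N)(y)\,dy .
\end{equation}
The corresponding matrix solution of \eqref{sys} is $\binom{\Psi}{S\Psi}$, where
\begin{equation}\label{Psi}
 \Psi'=i(\gl\mu-V-q^*S)\Psi,\qquad\Psi(0)=I .
\end{equation}

\begin{dfn}
A \emph{flow} for $P$ on an interval is a family of Schur functions
$S(x)=S(x,\cdot)$ which solves \eqref{ric} there for every $\gl\in\C_+$.
\end{dfn}

\begin{lemma}\label{flow}
{\rm 1.} Any two flows on $[0,b]$ for the same $P$ satisfy
\begin{equation}\label{local}
 \|S_1(x,\gl)-S_2(x,\gl)\|\le2e^{-c_-(b-x)\im\gl}.
\end{equation}
Hence the amplitudes of $S_1(x)$ and $S_2(x)$ agree for $t<c_-(b-x)$.

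{\rm 2.} There is exactly one flow $S_P$ on $\R_+$. It is the pointwise limit
of the flows for the potentials $P1_{[0,b]}$ as $b\to\infty$, and
$S_P(0,i\eta)\to0$ as $\eta\to\infty$.

{\rm 3.} If $P_m\to P$ weakly in $L^1(0,b)$ for every $b$, then
$S_{P_m}(0,\gl)\to S_P(0,\gl)$ for $\gl\in\C_+$.
\end{lemma}

\begin{proof}
1. The difference $X=S_1-S_2$ solves
\[ X'=i(-\gl\nu+W+S_2q^*)X+iX(-\gl\mu+V+q^*S_1).\]
Gronwall's inequality gives \eqref{local} with the additional factor
$\exp(2\int_0^b\|q\|)$. Thus $e^{-i\gl c_-(b-x)}X(x,\gl)$ lies in $H^\infty$.
Its boundary values have norm at most $2$, which proves \eqref{local}.

2. By \eqref{flux}, the solutions with $z^-(b)=0$ satisfy $z^*Jz\ge0$ on
$[0,b]$. At each $x\le b$ they therefore form the graph of a contraction,
which is analytic in $\gl$. This is a flow on $[0,b]$. Extended by zero, it is
a flow on $\R_+$ for $P1_{[0,b]}$. Convergence and uniqueness follow from
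\eqref{local}, and the last assertion from \eqref{int}.

3. The $P_m$ are uniformly integrable on $[0,b]$. Hence the fundamental
matrices of \eqref{sys} are equicontinuous, and each of their limit points
solves the equation with potential $P$. So the flows with $S(b)=0$ converge.
Now let $b\to\infty$ and use \eqref{local}.
\end{proof}

\section{The spectral function}\label{sec3}

Let $S$ be a Schur function with $S(i\eta)\to0$. By the maximum principle
$\|S(\gl)\|<1$ in $\C_+$. The function
\begin{equation}\label{M}
 M=(I-U^*S)^{-1}(I+U^*S)
\end{equation}
has nonnegative real part, and $M(i\eta)\to I$. Hence there is a unique
increasing function $\sigma_S$ with
\begin{equation}\label{herg}
 B_1^{-1/2}\re M(\gl)\,B_1^{-1/2}=\int_\R\frac{2\im\gl}{|s-\gl|^2}\,d\sigma_S(s).
\end{equation}
The next statement is the usual Titchmarsh--Kodaira formula. We indicate its
derivation in order to fix the normalization.

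\begin{prop}\label{TK}
The spectral function of \eqref{L}, \eqref{bc} is $\sigma_S$ with $S=S_P(0)$.
\end{prop}

\begin{proof}
The operator is self--adjoint by the cut--off argument of \cite[Section 2]{LM},
which applies to locally integrable $Q$ as well. Let $Z,\Theta$ solve
\eqref{sys} with initial values $\binom IU$, $\binom I{-U}$. Then $\Theta+ZM$
has the initial value $\binom IS(I+M)$, so it is square integrable by
\eqref{flux}. The resolvent kernel is therefore $D^{1/2}G(x,y)D^{1/2}$, where
\[ G(x,y)=\frac i2Z(x,\gl)M(\gl)Z(y,\bar\gl)^*+\frac i2
 \begin{cases}\Theta(x,\gl)Z(y,\bar\gl)^*,&y<x,\\
 -Z(x,\gl)\Theta(y,\bar\gl)^*,&y>x.\end{cases}\]
The second term is entire in $\gl$, and $Y=D^{1/2}ZB_1^{1/2}$. Stone's formula
gives the assertion; cf.\ \cite[Sections 7--9]{We}.
\end{proof}

\begin{prop}\label{dict}
The map $S\mapsto\sigma_S$ is a bijection from the Schur functions with
amplitude $A\in\cX$ onto $\cS(\cX)$. If $g$ is given by \eqref{g} and
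$\gamma=1_{\R_+}B_1^{1/2}gB_1^{1/2}$, then
\begin{equation}\label{volt}
 \gamma=U^*A+(U^*A)*\gamma .
\end{equation}
\end{prop}

\begin{proof}
Equation \eqref{volt} is a Volterra equation for either of $A,\gamma$ in terms
of the other. So the two functions determine each other on every interval
$(0,T)$, and one is of class $\cX$ if and only if the other is.

Let $S$ have the amplitude $A\in\cX$. By \eqref{M} the amplitude of $(M-I)/2$
is the solution $\gamma$ of \eqref{volt}. Letting $\im\gl\to0$ in \eqref{herg}
we find $B_1^{1/2}g(t)B_1^{1/2}=\gamma(t)+\gamma(-t)^*$. Thus
$\sigma_S\in\cS(\cX)$, and $\sigma_S$ determines $S$.

Conversely, let $\sigma\in\cS(\cX)$. Test $d\sigma$ with the translates of a
nonnegative Schwartz function which is at least $1$ on $[0,1]$ and has a
compactly supported Fourier transform. This shows that
$\sigma(s+1)-\sigma(s)$ is bounded. Hence there is an analytic function $M$
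which satisfies \eqref{herg} with $\sigma$ in place of $\sigma_S$, and
$M(i\eta)=o(\eta)$. The amplitude $a$ of $M-I-2\widehat\gamma$ is supported in
$\R_+$ and satisfies $a(t)+a(-t)^*=0$. So it is supported at $0$, and
$M-I-2\widehat\gamma$ is a polynomial. Being $o(\eta)$ on the imaginary axis,
it is a skew--adjoint constant, which we subtract from $M$. Then
$S=U(M-I)(M+I)^{-1}$ is a Schur function whose amplitude solves \eqref{volt},
and $\sigma_S=\sigma$.
\end{proof}

\section{The amplitude equation}\label{sec4}

Let $A(x)=A(x,\cdot)$ be the amplitude of $S_P(x)$, and put
\[ \cN=WA+AV+A*(q^*A),\]
with convolution in $t$. The following equations are to be read entry by
entry, with $c=c_{jk}$ in the entry $(j,k)$ and $t>0$:
\begin{align}
 A(x,t)&=-\frac ic\,q\Big(x+\frac tc\Big)
        -i\int_x^{x+t/c}\cN(y,t-c(y-x))\,dy,\label{A}\\
 A(x,t)&=A(0,t+cx)+i\int_0^x\cN(y,t+c(x-y))\,dy,\label{B}\\
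 q(x)&=ic\,A(0,cx)-c\int_0^x\cN(y,c(x-y))\,dy.\label{C}
\end{align}
The first equation implies the other two. Taken together, \eqref{B} and
\eqref{C} are the amplitude form of \eqref{int} on the intervals starting at
$0$. We use the norms $\|A\|_{p,\eta}=\|e^{-\eta t}A\|_p$, for which Young's
inequality holds. For integrable $P$ we put
\[ \kappa(\eta)=\sup_{x\ge0}\int_x^\infty e^{-\eta c_-(y-x)}|P(y)|\,dy .\]
This tends to $0$ as $\eta\to\infty$.

\begin{prop}\label{direct}
{\rm 1.} The amplitudes $A(x)$ are locally integrable and satisfy
\eqref{A}--\eqref{C}. For every $b$ the quantity
$\sup_{x\le b}\int_0^h|A(x,t)|dt$ is finite and tends to $0$ with $h$.

{\rm 2.} If $P\in\cX$, then $A(0)\in\cX$.
\end{prop}

\begin{proof}
By Lemma \ref{flow} we may multiply $P$ by a smooth cut--off and assume that
it has compact support.

1. Choose $\eta$ with $\kappa=\kappa(\eta)\le1/4$. On the ball
$\sup_x\|A(x)\|_{1,\eta}\le r=2\kappa$ the right hand side of \eqref{A} has
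norm at most $\kappa(1+r+r^2)\le r$ and Lipschitz constant at most
$\kappa(1+2r)\le1/2$. So the successive approximations $A_m$, started at $0$,
converge to a solution $A$. For $\im\gl>\eta$ its transform solves \eqref{int}
and vanishes for large $x$, hence it equals $S_P$. The last assertion follows
from $\int_0^h|A(x,t)|dt\le2\kappa(\eta)e^{\eta h}$.

2. If $q\in L^p$, then
$\sup_x\|A_{m+1}(x)\|_{p,\eta}\le C\|q\|_p+\frac12\sup_x\|A_m(x)\|_{p,\eta}$.
Fatou's lemma gives $A(0)\in L^p_\loc$.

If $P\in C^k$, $k<\infty$, write the integral in \eqref{A} as
$c^{-1}\int_0^t\cN(x+(t-s)/c,s)\,ds$. Consider functions on $\R_+\times[0,T]$
whose $x$--derivatives up to order $k$ are bounded and continuous, with the
norm $\sup_{t\le T}e^{-\eta t}\|A(\cdot,t)\|_{C^k}$. On a ball of fixed radius
the integral term has norm and Lipschitz constant $O(1/\eta)$. So for large
$\eta$ the $A_m$ converge in this norm as well, and $\partial_x^jA$ is
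continuous for $j\le k$. If $k\ge1$, then \eqref{A} implies
\begin{equation}\label{pde}
 \partial_xA=\cC\,\partial_tA+i\cN .
\end{equation}
Induction on the number of $t$--derivatives now shows that $A$ is of class
$C^k$ in both variables.
\end{proof}

\begin{prop}\label{uniq}
{\rm 1.} The functions $V,W$ on $(0,a)$ and $A(0)$ on $(0,c_+a)$ determine $q$
on $(0,a)$.

{\rm 2.} If $V$, $W$ and $A(0)$ are of class $\cX$, then so is $q$.
\end{prop}

\begin{proof}
1. Let $q,\wt q$ have the same data. Put $\delta=q-\wt q$ and
$d(x)=\int_0^{c_+(a-x)}|A-\wt A|(x,t)\,dt$. The difference $\cN-\wt\cN$ is the
sum of $\wt A*(\delta^*\wt A)$ and of terms whose norm in $L^1(0,c_+(a-y))$ is
at most $C|P(y)|d(y)$. Hence \eqref{B} and Gronwall's inequality give
$d(x)\le C\int_0^x|\delta|$.

Suppose that $\delta=0$ on $(0,x_0)$, where $0\le x_0<a$. Integrating the
difference of the equations \eqref{C} over $(x_0,x_0+h)$ we obtain
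\[ \int_{x_0}^{x_0+h}|\delta|\le\bigg(C\int_{x_0}^{x_0+h}|P|
 +\sup_{y\le a}\Big(\int_0^{c_+h}|\wt A(y,t)|dt\Big)^2\bigg)
 \int_{x_0}^{x_0+h}|\delta| .\]
The first factor on the right tends to $0$ with $h$. So $\delta$ vanishes on a
larger interval, and therefore on $(0,a)$.

2. Regard $K=q^*A$ as a given coefficient. On the triangle $t+c_+x\le T$,
equation \eqref{B} is then a linear Volterra equation in $x$. The operator
\begin{equation}\label{op}
 X\longmapsto W(y)X+XV(y)+X*K(y)
\end{equation}
has norm at most $C|P(y)|$ on $L^p(0,T-c_+y)$, $1\le p\le\infty$, and on
$C[0,T-c_+y]$. Thus $A$ is the sum of the Neumann series, which converges in
each of these norms for which $A(0)$ lies in the space. If $A(0)\in L^p_\loc$,
then \eqref{C} and Minkowski's inequality give $q\in L^p_\loc$. If $A(0)$ is
continuous, then $A$ is continuous in $(x,t)$, and \eqref{B}, \eqref{C} give
\begin{equation}\label{qA}
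 q(x)=i\,\cC A(x,0).
\end{equation}

Let the data be of class $C^k$. Suppose that $1\le j\le k$ and that the
$t$--derivatives of $A$ of order less than $j$ are continuous. Since
$(X*K)'=X(0)K+X'*K$, the operator \eqref{op} is bounded on $C^j[0,T-c_+y]$,
uniformly in $y$. The Neumann series then shows that $\partial_t^jA$ is
continuous. So this holds for all $j\le k$. By \eqref{pde}, \eqref{qA} and
induction on the number of $x$--derivatives, $A$ and $q$ are of class $C^k$.
\end{proof}

\begin{lemma}\label{small}
Let $S_0$ be a Schur function with amplitude $A_0$. Suppose that $\eta\ge0$,
$h>0$ and
\[ \eta c_+h\le1,\qquad\|A_0\|_{1,\eta}\le\tfrac1{30},\qquad
   \int_0^h(|V|+|W|)\le\tfrac1{30}.\]
Then there are $q\in L^1(0,h)$ with $\|q\|_1\le6\|A_0\|_{1,\eta}$ and a flow
for $P$ on $[0,h]$ with $S(0)=S_0$. If $A_0\in L^2$, then $q\in L^2(0,h)$.
\end{lemma}

\begin{proof}
We solve \eqref{B}, \eqref{C} for $(A,q)$, with $A(0)=A_0$, in the ball
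\[ \max\Big(\sup_{x\le h}\|A(x)\|_{1,\eta},\ \|q\|_1\Big)\le r
   =6\|A_0\|_{1,\eta}\le\tfrac15 .\]
Since $e^{\eta c_+h}<3$, the right hand sides have norm at most
$3(r/6+r/30+r^3)\le r$ and Lipschitz constant at most $3(1/30+3r^2)<1/2$. So
there is a solution. If $A_0\in L^2$, the successive approximations stay
bounded in $\sup_x\|\cdot\|_{2,\eta}$, and \eqref{C} gives $q\in L^2$.

For $\im\gl>\eta$ the transform $S(x)$ of $A(x)$ solves \eqref{ric}, starts at
$S_0$ and has norm at most $r$. It remains to extend it to a Schur function.
There is $h'>0$, independent of $x_0$ and of $\gl$ in the strip
$0\le\im\gl\le\eta+1$, with the following property: a solution of \eqref{ric}
which is a contraction at $x_0$ exists and has norm at most $2$ on
$[x_0,x_0+h']\cap[0,h]$. This is because the factors $e^{\pm i\gl x\cC}$ are
bounded independently of $\re\gl$.

Consequently, if $S(x_0)$ is a Schur function, then $S(x)\in H^\infty$ on that
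interval. The boundary values solve \eqref{ric} with real $\gl$, so they remain
contractions by \eqref{flux}. Hence $S(x)$ is a Schur function. Finitely many
such steps cover $[0,h]$.
\end{proof}

\section{Trace formula and a quadratic estimate}\label{sec5}

\subsection{Square integrable data}

For contractions $X$, Schur functions $S$ and $q\in L^2$ we put
\[ \varphi(X)=-\log\det(I-X^*X),\quad
 E(S)=\frac1{2\pi}\int_\R\varphi(S(\gl))\,d\gl,\quad
 \fq(q)=\int\tr(q^*\cC^{-1}q)\,dx .\]
The form $\fq(q)$ is comparable with $\|q\|_2^2$. Since
$\varphi(X)\ge\tr X^*X$, the amplitude of $S$ satisfies $\|A\|_2^2\le CE(S)$.
With $w_\eta(\gl)=\eta^2/(\gl^2+\eta^2)$, Poisson's formula reads
\begin{equation}\label{poisson}
 \int_\R fw_\eta\,d\gl=\pi\eta f(i\eta),\qquad f\in H^\infty .
\end{equation}

We shall vary $q$ along a line $\wt q+\tau\delta$, $\tau\in\R$, keeping $V,W$
fixed. For a quantity depending on $\tau$ we write $\wt X$ and $X$ for its
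values at $\tau=0$ and $\tau=1$, and $\dot X$ for its derivative at $\tau=0$.
The error of linearization is
\[ \cR X=X-\wt X-\dot X .\]

\begin{lemma}\label{asym}
Let $V,W\in L^1$ and $q,\wt q,\delta\in L^2$ have compact support, and let
$S=S_P$. As $\eta\to\infty$,
\[ \eta S(\cdot,i\eta)\to-i\cC^{-1}q,\qquad
   \eta\dot S(\cdot,i\eta)\to-i\cC^{-1}\delta\qquad\text{in }L^2(\R_+).\]
\end{lemma}

\begin{proof}
By \eqref{int}, $S=-iR_\eta(q+N)$, where
$R_\eta f(x)=\int_x^\infty e^{-\eta(y-x)\cC}f(y)dy$. For $f\in L^2$ we have
$\eta R_\eta f\to\cC^{-1}f$ in $L^2$ and $\|R_\eta f\|_\infty=o(\eta^{-1/2})$.
Since $|N|\le C|P||S|$, we also have
$\|R_\eta N\|_\infty\le C\kappa(\eta)\|S\|_\infty$, all norms being taken in
$x$. Hence $\|S\|_\infty=o(\eta^{-1/2})$, and
$\|\eta R_\eta N\|_2\le C\eta^{1/2}\|N\|_1\to0$.

The same argument applies to $\dot S=-iR_\eta(\delta+\dot N)$, because
$|\dot N|\le C|\wt P||\dot S|+C|\delta||\wt S|$.
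\end{proof}

\begin{prop}\label{trace}
Let $S$ be a flow on $[0,b]$ and let $q\in L^2(0,b)$. Then
\[ E(S(0))=\fq(q1_{[0,x]})+E(S(x)),\qquad 0\le x<b.\]
In particular, $E(S_P(0))=\fq(q)$ if $P$ has compact support and $q\in L^2$.
\end{prop}

\begin{proof}
Let $f(\gl)=i\int_0^x\tr(q^*S)(y,\gl)\,dy$, which lies in $H^\infty$. For almost
every real $\gl$ the matrix $\Psi^*(I-S^*S)\Psi$ is independent of $x$, by
\eqref{flux}. By \eqref{Psi}, $\log|\det\Psi(x)|=-\re f$. Thus
\[ \varphi(S(0))=\varphi(S(x))+2\re f .\]
Multiply by $w_\eta/2\pi$, integrate, and let $\eta\to\infty$. By
\eqref{poisson} the last term contributes $\eta\re f(i\eta)$. This tends to
$\fq(q1_{[0,x]})$ by \eqref{local} and Lemma \ref{asym}, applied to
$P1_{[0,b]}$. The other two terms converge monotonically.
\end{proof}

\begin{prop}\label{L2}
Let $V,W\in L^1_\loc$, and let $S_0$ be a Schur function with
$E(S_0)<\infty$. Then there is $q$ with $\fq(q)\le E(S_0)$ and $S_P(0)=S_0$.
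\end{prop}

\begin{proof}
We have $\|A\|_{1,\eta}\le C(E(S)/\eta)^{1/2}$. Fix $\eta$ so that this is at
most $1/30$ whenever $E(S)\le E(S_0)$. Suppose that $q$ and the flow have been
constructed on $[0,x_j]$, where $x_0=0$, and that
\[ \fq(q1_{[0,x_j]})+E(S(x_j))=E(S_0).\]
Apply Lemma \ref{small} at the point $x_j$ with the largest admissible $h$, and
put $x_{j+1}=x_j+h/2$. By Proposition \ref{trace} the identity persists at
$x_{j+1}$. The step $h$ depends only on $\eta,V,W,x_j$ and is bounded below
while $x_j$ stays bounded. Hence $x_j\to\infty$, and we obtain a flow on $\R_+$.
\end{proof}

\subsection{The error of linearization}

Let $\fM$ be the Banach algebra of functions on $\R$ whose amplitude is a
finite measure, normed by total variation. For a bounded function $f$ on $\R$
let $[f]\in[0,\infty]$ be the $L^\infty$ norm of its amplitude. Then
\begin{equation}\label{br}
 [f^*]=[f],\quad[f]\le\|f\|_1,\quad[f_1f_2]\le\|f_1\|_\fM[f_2],\quad
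 \Big|\int_\R fw_\eta\,d\gl\Big|\le2\pi[f].
\end{equation}
The third inequality holds for either order of the factors. The last one holds
because the amplitude of $w_\eta$ is a probability density.

\begin{prop}\label{key}
There are $\eps,C>0$, depending only on $B$, with the following property. Let
$V,W\in L^1$ and $\wt q,\delta\in L^2$ have compact support, and let
$\|\wt P\|_1\le\eps$. Then
\[ [\,\cR S_P(0)\,]\le C\|\delta\|_2^2 .\]
\end{prop}

Note that $\delta$ need not be small, and that $\|\wt q\|_2$ does not enter.

\begin{proof}
In this proof the constants $C$ depend only on $B$, once $\eps$ is small.

Write $JD=\Omega=\diag(\omega_1,\dots,\omega_{2n})$ and
$v(x)=e^{-i\gl\Omega x}z(x)$. For an interval $\cI=[a,b]$ define the scattering
matrix $u=u_\cI(\gl)$ by
\[ \binom{v^+(b)}{v^-(a)}=
 \begin{pmatrix}u^{++}&u^{+-}\\u^{-+}&u^{--}\end{pmatrix}
 \binom{v^+(a)}{v^-(b)} .\]
By \eqref{flux} it exists for $\im\gl\ge0$ and is unitary for real $\gl$. If
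$\cI=[0,b]$ contains all supports, then $u^{-+}=S_P(0)$. On the real line put
\[ \Delta_\cI=u_\cI-\wt u_\cI,\quad\rho_\cI=\cR u_\cI,\quad
 \alpha=\sup_\cI\|\Delta_\cI\|_2^2,\quad\beta=\sup_\cI\,[\rho_\cI],\quad
 \zeta=\alpha+\eps\beta .\]
We shall show that $\alpha$ and $\beta$ are finite and that
\begin{equation}\label{two}
 \beta\le C(\|\delta\|_2^2+\zeta),\qquad\alpha\le C(\|\delta\|_2^2+\eps\beta).
\end{equation}
For small $\eps$ these inequalities give $\beta\le C\|\delta\|_2^2$, and hence
the proposition.

\smallskip
i) \emph{Short intervals.} With $P_\gl=e^{-i\gl\Omega x}Pe^{i\gl\Omega x}$ we have
\[ v^+(x)=v^+(a)-i\int_a^x(P_\gl v)^+,\qquad
   v^-(x)=v^-(b)-i\int_x^b(P_\gl v)^- .\]
Iteration expands $u-I$ in a series. Each entry of its $m$-th term is a sum of
at most $(2n)^m$ integrals
\[ (-i)^m\int_G\ \prod_{l=1}^mP_{j_lj_{l-1}}(x_l)\,
   e^{i\gl(\omega_{j_{l-1}}-\omega_{j_l})x_l}\,dx_1\cdots dx_m\]
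over sets $G\subset\cI^m$ independent of $\gl$ and $P$. The amplitude of such an
integral is dominated by the convolution of the images of the measures
$|P_{j_lj_{l-1}}(x)|dx$ under the maps
$x\mapsto(\omega_{j_{l-1}}-\omega_{j_l})x$. Therefore
\begin{equation}\label{bg}
 \|\wt u_\cI-I\|_\fM\le C\eps\qquad\text{for all }\cI .
\end{equation}

For an entry of $\delta$ or $\delta^*$ we have
$|\omega_{j_{l-1}}-\omega_{j_l}|\ge c_-$. The image measure then has a density
of $L^2$ norm at most $C\|\delta\|_2$. Every term of $\Delta$ contains at least
one such factor, and every term of $\rho$ contains at least two. Call $\cI$
\emph{short} if $\int_\cI|\delta|\le\eps$. Young's inequality gives
\begin{equation}\label{short}
 \|\Delta_\cI\|_2^2+[\rho_\cI]\le C\|\delta\|_2^2\qquad\text{for short }\cI .
\end{equation}
For any $\cI$ and small $|\tau|$, the same expansion represents the increment of
$u$ as a power series in $\tau$ which converges in $\fM\cap L^2$. This justifies
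the differentiations in $\tau$ below.

\smallskip
ii) \emph{Approximate additivity.} Let $F$ be a fixed function which is
holomorphic near $I$ and bounded on the unitary matrices that occur. Then
$F(u)-F(\wt u)-dF(\wt u)\Delta=O(|\Delta|^2)$. For small $\Delta$ this is
Taylor's formula, and otherwise it follows from boundedness. By \eqref{bg} the
coefficients of $dF(\wt u)-dF(I)$ are $O(\eps)$ in $\fM$. Hence \eqref{br} gives
\begin{equation}\label{chain}
 [\,\cR F(u)-dF(I)\rho\,]\le C(\|\Delta\|_2^2+\eps[\rho]).
\end{equation}
The same holds for functions of two scattering matrices.

Let $\cI$ be the union of adjacent intervals $\cI_1,\cI_2$, from left to right.
Eliminating $v$ at the common endpoint gives $u=F(u_1,u_2)$, the Redheffer
product. The only matrix to be inverted is $I-u_1^{+-}u_2^{-+}$, so $F$ is
holomorphic near $(I,I)$. Its values here are unitary, and $F(X,I)=F(I,X)=X$.
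Thus $|\Delta_\cI|\le C(|\Delta_{\cI_1}|+|\Delta_{\cI_2}|)$ and
\begin{equation}\label{add}
 [\rho_\cI-\rho_{\cI_1}-\rho_{\cI_2}]\le
 C\sum_{l=1,2}\big(\|\Delta_{\cI_l}\|_2^2+\eps[\rho_{\cI_l}]\big).
\end{equation}
Every interval is a union of at most $1+\|\delta\|_1/\eps$ short ones. By
\eqref{short} and induction, $\alpha$ and $\beta$ are finite. The right hand
side of \eqref{add} is at most $C\zeta$.

\smallskip
iii) \emph{Minors.} Moving the origin conjugates $u$ by a matrix
$e^{i\gl\Omega a}$, so in this step we take $\cI=[0,\ell]$. Let $S$ be the flow
on $\cI$ with $S(\ell)=0$. Then $u^{++}=e^{-i\gl\ell\mu}\Psi(\ell)$. We pass to
exterior powers, a device familiar from the work of R.~Beals and R.~Coifman
\cite{BC}. Let $X^{(m)}$ be the derivation induced by a matrix $X$ on
$\bigwedge^m\C^n$, and let $s_m=\mu_1+\dots+\mu_m$. By \eqref{Psi} the function
$\Psi_m=e^{-i\gl s_mx}\bigwedge^m\Psi$ solves
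\[ \Psi_m'=i\big(\gl(\mu^{(m)}-s_m)-V^{(m)}\big)\Psi_m-i(q^*S)^{(m)}\Psi_m .\]
Since $\mu^{(m)}\ge s_m$, the propagator $\Gamma(x,y)$, $x\ge y$, of the first
term is a contraction for $\im\gl\ge0$. It does not depend on $\tau$. It follows
that $\Psi_m(\ell)\in H^\infty$. In other words:
\begin{itemize}
\item[(a)] A minor of $u^{++}$ with rows $j_1,\dots,j_m$ has its amplitude
supported in $t\ge-\ell(\mu_{j_1}+\dots+\mu_{j_m}-s_m)$.
\end{itemize}

At $\gl=i\eta$ the function $q^*S$ and its $\tau$--derivative are $O(1/\eta)$ in
$L^1(\cI)$, by Lemma \ref{asym}. Expanding in powers of $q^*S$ we get
\[ \cR\Psi_m(\ell)=-i\int_0^\ell\Gamma(\ell,x)\big(\cR(q^*S)\big)^{(m)}
   \Gamma(x,0)\,dx+O(\eta^{-2}).\]
These $O$--terms may depend on the potentials. By the same lemma,
$\eta\,\cR(q^*S)\to-i\delta^*\cC^{-1}\delta$ in $L^1$. Hence:
\begin{itemize}
\item[(b)] The leading principal minors $f_1^+,\dots,f_n^+$ of $u^{++}$ lie in
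$H^\infty$, and
$\limsup_{\eta\to\infty}\eta\,|\cR f_m^+(i\eta)|\le C\|\delta\|_2^2$.
\end{itemize}

Every solution of \eqref{sys} satisfies $z^-(x)=S(x)z^+(x)+\Xi(x)z^-(\ell)$, where
\[ \Xi'=-i(\gl\nu-W-Sq^*)\Xi,\qquad\Xi(\ell)=I.\]
Thus $u^{--}=\Xi(0)e^{-i\gl\ell\nu}$, and the same argument can be run from right
to left. It proves (a) for $u^{--}$, with columns in place of rows and $\nu$ in
place of $\mu$. It also proves (b) for the leading principal minors $f^-_m$ of
$u^{--}$. Finally, $u^{-+}$ and $e^{i\gl\ell\mu}u^{+-}e^{i\gl\ell\nu}$ are Schur
functions by \eqref{flux}.

\smallskip
iv) \emph{The first inequality in \eqref{two}.} For $1\le j,k\le2n$ call the
interval $(\omega_k-\omega_j)\cI$ the \emph{window} of the entry $(j,k)$. We claim
that the amplitude of $\rho_{jk}$ is bounded by $C\zeta$ outside its window.
Moving the origin shifts amplitude and window by the same amount, so let
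$\cI=[0,\ell]$.

Consider first the half line to the left of the window. For entries of $u^{-+}$
and $u^{+-}$ the amplitude vanishes there. For an entry of $u^{++}$ let
$m=\min(j,k)$, and let $F$ be the minor with rows $1,\dots,m-1,j$ and columns
$1,\dots,m-1,k$. By (a) the amplitude of $\cR F(u)$ vanishes on this half line.
Moreover
\[ dF(I)\rho=\rho_{jk}\quad(j\ne k),\qquad
   dF(I)\rho=\rho_{11}+\dots+\rho_{mm}\quad(j=k).\]
So \eqref{chain} gives the bound; for $j=k$ one subtracts the results for $m$ and
$m-1$. The block $u^{--}$ is treated in the same way.

Unitarity gives $\wt u^*\rho+\rho^*\wt u=-\Delta^*\Delta$, whence
$[\rho+\rho^*]\le C\zeta$. Up to an error $C\zeta$, the amplitude of $\rho_{jk}$
at $t$ thus has the same modulus as that of $\rho_{kj}$ at $-t$. The window of
$(k,j)$ is the reflection of the window of $(j,k)$. This gives the bound to the
right of the window, and the claim is proved.

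If $\omega_j=\omega_k$, the window is a point and nothing remains. Otherwise
divide $\cI$ into short intervals. Their windows tile that of $\cI$. Let $\cI_0$
be one of them, and let $\cI_-$, $\cI_+$ be the parts of $\cI$ to its left and
right. Two applications of \eqref{add} give
\[ [\rho_\cI-\rho_{\cI_-}-\rho_{\cI_0}-\rho_{\cI_+}]\le C\zeta .\]
Inside the window of $\cI_0$, the $(j,k)$ amplitudes of $\rho_{\cI_\pm}$ are
bounded by $C\zeta$ by the claim, and that of $\rho_{\cI_0}$ is bounded by
\eqref{short}. Hence $\beta\le C(\|\delta\|_2^2+\zeta)$.

\smallskip
v) \emph{The second inequality in \eqref{two}.} On the unitary group put
\[ \Phi(u)=\sum_{m=1}^n\big(2-\re f_m^+(u)-\re f_m^-(u)\big).\]
We show that $|u-I|^2\le C\Phi(u)$. Let $f$ be a principal minor of $u$, and let
$X$ be the remaining part of the columns occurring in it. Then
$|f|^2=\det(I-X^*X)\le1-\|X\|^2$, so
\[ 2(1-\re f)=1-|f|^2+|1-f|^2\ge\|X\|^2+|1-f|^2 .\]
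The same holds for rows. Hence all off--diagonal entries of $u$ are
$O(\Phi^{1/2})$, and so are the numbers $1-f_m^\pm$. By induction on $m$ the
diagonal entries are $1+O(\Phi^{1/2})$, as required.

Define the real linear form
\[ \Lambda_{\wt u}(X)=\tfrac12\,d\Phi(\wt u)(X-\wt uX^*\wt u).\]
It agrees with $d\Phi(\wt u)$ on the tangent space of the unitary group at
$\wt u$. Its coefficients are polynomials in the entries of $\wt u,\wt u^*$, and
they vanish at $\wt u=I$, where $\Phi$ is minimal. By \eqref{bg} they are
$O(\eps)$ in $\fM$.

The function $X\mapsto\Phi(\wt uX)-\Phi(\wt u)-\Lambda_{\wt u}(\wt uX-\wt u)$ on
the unitary group vanishes at $X=I$ together with its differential. It depends
smoothly on $\wt u$ and equals $\Phi(X)$ for $\wt u=I$. So it differs from
$\Phi(X)$ by $O(|\wt u-I|\,|X-I|^2)$. Taking $X=\wt u^*u$ we obtain, for small
$\eps$,
\[ C^{-1}|\Delta|^2\le\Phi(u)-\Phi(\wt u)-\Lambda_{\wt u}(\Delta)
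   =\cR\Phi(u)-\Lambda_{\wt u}(\rho).\]
Multiply by $w_\eta$ and integrate. By \eqref{poisson} and (b), the first term on
the right contributes at most $C\|\delta\|_2^2$ as $\eta\to\infty$. By
\eqref{br}, the second contributes at most $C\eps\beta$. This proves \eqref{two}.
\end{proof}

\begin{cor}\label{rel}
There is $\eps_0>0$, depending only on $B$, with the following property. Let
$V,W,\wt q,\delta$ be as in Proposition \ref{key}, with
$\|\wt P\|_1\le\eps_0$. Then $S=S_P(0)$ and $\wt S=S_{\wt P}(0)$ satisfy
\begin{equation}\label{breg}
 \frac12\,\fq(\delta)\le E(S)-E(\wt S)
   -\frac1{2\pi}\int_\R d\varphi(\wt S)(S-\wt S)\,d\gl .
\end{equation}
\end{cor}

\begin{proof}
We have $d\varphi(\wt S)X=2\re\tr\big((I-\wt S^*\wt S)^{-1}\wt S^*X\big)$. The
coefficient of $X$ lies in $L^2$, and it is $O(\eps_0)$ in $\fM$ by \eqref{bg}.
Apply $\cR$ to the identity $E(S)=\fq(q)$ of Proposition \ref{trace}. By step i)
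above we may differentiate under the integral sign. We find that $\fq(\delta)$
equals the right hand side of \eqref{breg} plus
$\frac1{2\pi}\int d\varphi(\wt S)(\cR S)\,d\gl$. By \eqref{br} and Proposition
\ref{key} this term is at most $C\eps_0\|\delta\|_2^2$, which is at most
$\frac12\fq(\delta)$ for small $\eps_0$.
\end{proof}

\section{The inverse problem}\label{sec6}

\subsection{Locally integrable data}

We use the Nehari--Page theorem \cite[Section 2.2]{Pe}: the distance from a
bounded matrix function $F$ to $H^\infty$, in the essential supremum of the
operator norm, equals the norm of the Hankel operator
$H^2\to L^2\ominus H^2$ with symbol $F$.

\begin{lemma}\label{ext}
Let $S$ be a Schur function with amplitude $A\in L^1_\loc$, and let $T>0$. There
is $A_1\in L^1(\R_+)$ with $A_1=A$ on $(0,T)$ and $\sup\|\widehat A_1\|<1$.
\end{lemma}

\begin{proof}
The operator $K_Tf=A*f$ on $L^2((0,T),\C^n)$ is a compact contraction. Suppose
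that $\|K_Tf\|=\|f\|$ for some $f\ne0$. Then the translates $f(\cdot-s)$,
$0\le s\le T$, are fixed by $K_{2T}^*K_{2T}$. They are linearly independent,
which contradicts compactness. So $\|K_T\|<1$.

This is the norm of the Hankel operator with symbol $e^{-i\gl T}S$. Hence there
is $S_2\in S+e^{i\gl T}H^\infty$ with $\sup\|S_2\|<1$. Convolve its amplitude
with a smooth probability density supported in $[0,1/R]$, and multiply the result
by $\max(1-|t|/R,0)$. Neither operation increases the supremum of the transform.
We obtain functions $A_R\in L^1(\R_+)$ which tend to $A$ in $L^1(0,T)$. Take
$A_1=A_R+(A-A_R)1_{(0,T)}$ with $R$ large.
\end{proof}

\begin{prop}\label{exist}
Let $V,W\in L^1_\loc$, and let $S_0$ be a Schur function with amplitude
$A_0\in L^1_\loc$. Then there is $q\in L^1_\loc$ with $S_P(0)=S_0$.
\end{prop}

\begin{proof}
i) Assume first that $V,W$ have compact support and
\begin{equation}\label{VW}
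 \|V\|_1+\|W\|_1\le\min(\eps_0/2,\,1/30).
\end{equation}
Fix $T>0$, choose $A_1$ for $S_0$ by Lemma \ref{ext}, and let
$\theta=\sup\|\widehat A_1\|<1$. Choose $r\in(0,1/30]$ with $12r\le\eps_0/2$ and
$\theta'=\theta+13r<1$. Split
\[ A_1=A_2+A_3,\qquad\|A_2\|_1\le r,\quad A_3\in L^1(\R_+)\cap L^2(\R_+).\]
Apply Lemma \ref{small} to $\widehat A_2$, with $\eta=0$ and $h=T/c_-$. Extend the
resulting function $\wt q$ by zero. Then $\|\wt q\|_1\le6r$, and by Lemma
\ref{flow} the amplitude of $\wt S=S_{\wt P}(0)$ equals $A_2$ on $(0,T)$.

Put $\wt q_m=\wt q\,1_{\{|\wt q|\le m\}}$ and $\wt S_m=S_{\wt P_m}(0)$. Then
$\|\wt P_m\|_1\le\eps_0$, and $\wt S_m\in L^2$ by Proposition \ref{trace}. For
real $\gl$ the terms of \eqref{ric} which are linear in $S$ preserve the operator
norm. Hence $\sup\|\wt S_m\|\le2\|\wt q_m\|_1\le12r$. Therefore
\[ S_m=\wt S_m+\widehat A_3\]
lies in $L^2$ and has norm at most $\theta'$, so $E(S_m)<\infty$. Proposition
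\ref{L2} yields $q_m$ with $S_{P_m}(0)=S_m$ and $\fq(q_m)\le E(S_m)$.

\smallskip
ii) Apply Corollary \ref{rel} with the background $\wt q_m$ and with
$\delta=q_m1_{[0,b]}-\wt q_m$, for large $b$. The corresponding Schur functions
$S_{m,b}$ satisfy $E(S_{m,b})=\fq(q_m1_{[0,b]})\le E(S_m)$. So they are bounded in
$H^2$. As $b\to\infty$ they tend to $S_m$ pointwise in $\C_+$, and hence weakly in
$L^2$. In the limit \eqref{breg} gives
\[ \fq(q_m-\wt q_m)\le\frac1\pi\int_\R\big(\varphi(S_m)-\varphi(\wt S_m)
   -d\varphi(\wt S_m)\widehat A_3\big)d\gl\le C\|A_3\|_2^2 .\]
The second inequality is Taylor's formula on the ball $\|X\|\le\theta'$, so $C$ is
independent of $m$.

A subsequence of $q_m-\wt q_m$ thus converges weakly in $L^2$ to some $\delta$. Put
$q^T=\wt q+\delta$. By Lemma \ref{flow},~3, the Schur function of this potential is
$\lim S_m=\wt S+\widehat A_3$. Its amplitude equals $A_0$ on $(0,T)$.

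By Proposition \ref{uniq}, $q^T=q^{T'}$ on $(0,T/c_+)$ for $T'>T$. So these
functions define one $q\in L^1_\loc$. By Lemma \ref{flow},~1, its amplitude equals
$A_0$ on $(0,c_-T/c_+)$ for every $T$. Hence $S_P(0)=S_0$.

\smallskip
iii) For general $V,W$ choose $0=x_0<x_1<\dots\to\infty$ such that \eqref{VW} holds
for the restrictions to each $[x_j,x_{j+1}]$. Suppose that $S(x_j)$ is a Schur
function with locally integrable amplitude. Apply i) and ii) on $[x_j,\infty)$, with
$V,W$ replaced by zero beyond $x_{j+1}$. This gives $q$ and a flow on
$[x_j,x_{j+1}]$. By Proposition \ref{direct} the amplitude of $S(x_{j+1})$ is again
locally integrable. The pieces form a flow on $\R_+$ which starts at $S_0$.
\end{proof}

\subsection{The main result}

\begin{theorem}\label{main}
Let $B$ and $H$ be as in \eqref{L}, \eqref{bc}. Let $\cX$ be $L^p_\loc(\R_+)$,
$1\le p\le\infty$, or $C^k(\R_+)$, $0\le k\le\infty$.

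{\rm 1.} The spectral function of every self--adjoint potential $Q\in\cX$ belongs
to $\cS(\cX)$.

{\rm 2.} Let $\sigma\in\cS(\cX)$, and let $Q_{11},Q_{22}\in\cX$ be arbitrary
self--adjoint $n\times n$ matrix functions. Then there is exactly one locally
integrable $Q_{21}=Q_{12}^*$ for which $\sigma$ is the spectral function of
\eqref{L}, \eqref{bc}. It belongs to $\cX$.

{\rm 3.} The restriction of $Q$ to $(0,a)$ is determined by $Q_{11},Q_{22}$ on
$(0,a)$ and by the function \eqref{g} on $(0,c_+a)$, where
$c_+=\|B_1^{-1}\|+\|B_2^{-1}\|$.
\end{theorem}

\begin{proof}
Assertion 1 follows from Propositions \ref{TK}, \ref{dict} and \ref{direct}.

Let $\sigma\in\cS(\cX)$. By Proposition \ref{dict}, $\sigma=\sigma_{S_0}$ for
exactly one Schur function $S_0$ with locally integrable amplitude, and this
amplitude is of class $\cX$. By Propositions \ref{TK} and \ref{direct}, a potential
has the spectral function $\sigma$ if and only if $S_P(0)=S_0$. For given $V,W$
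such a potential exists by Proposition \ref{exist}. It is unique and of class $\cX$
by Proposition \ref{uniq}. This proves 2.

Assertion 3 follows from \eqref{volt} and Proposition \ref{uniq},~1.
\end{proof}

To recover $Q$, one computes $A(0)$ from $g$ by \eqref{volt} and then solves
\eqref{B}, \eqref{C}. For $C^1$ data this is the initial value problem for
\eqref{pde}, \eqref{qA}.

\section{Some consequences and comments}\label{sec7}

\subsection{Off--diagonal potentials}

Let $n_1,\dots,n_r$ be the multiplicities of the distinct eigenvalues of $B$, and put
\[ d=n^2-\tfrac12(n_1^2+\dots+n_r^2).\]

\begin{cor}
{\rm 1.} For every $B$, the map $Q\mapsto\sigma$ is a bijection from the potentials
of class $\cX$ with $Q_{11}=Q_{22}=0$ onto $\cS(\cX)$.

{\rm 2.} Let $\sigma\in\cS(\cX)$. The potentials of class $\cX$ which are
off--diagonal in the sense of \cite{LM} and have the spectral function $\sigma$ are
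parametrized bijectively by $d$ arbitrary complex functions of class $\cX$. There is
only one such potential if $B_1$ and $B_2$ are scalar. Otherwise there are
infinitely many, for every $\sigma$.
\end{cor}

\begin{proof}
The first assertion is a special case of Theorem \ref{main}. Being off--diagonal
restricts only $Q_{11}$ and $Q_{22}$, and leaves exactly $d$ entries above their
diagonals free. Finally, $d=0$ if and only if $B_1$ and $B_2$ are scalar.
\end{proof}

\subsection{The conditions of Lesch and Malamud}

Let $e_0(x,\gl)=e^{i\gl B^{-1}x}\binom IH$ and $\wt e_0(x,\gl)=\int_0^xe_0(y,\gl)dy$.
For compactly supported $f\in L^2(\R_+,\C^{2n})$ put
$G_f(\gl)=\int_0^\infty e_0(x,\gl)^*f(x)dx$. The hypotheses of
\cite[Theorem 5.2]{LM} on an increasing function $\sigma$ are the following.
\begin{itemize}
\item[(LM1)] If $G_f=0$ in $L^2_\sigma(\R)$, then $f=0$.
\item[(LM2)] The integral
$\int_\R\wt e_0(x,\gl)\,d(\sigma-\sigma_0)(\gl)\,\wt e_0(t,\gl)^*$ exists and has a
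continuous mixed second derivative $F(x,t)$.
\end{itemize}
It is shown in \cite[Section 4]{LM} that (LM2) alone implies
\begin{equation}\label{gram}
 \|G_f\|^2_{L^2_\sigma}=\|f\|_{L^2}^2+\iint f(x)^*F(x,t)f(t)\,dx\,dt .
\end{equation}
The conjecture at the end of \cite[Section 5]{LM} is that (LM1) can be omitted. It
follows from the translation argument, familiar for convolution operators, that was
used in Lemma \ref{ext}.

\begin{prop}
For every $B$ and $H$, condition {\rm(LM2)} implies {\rm(LM1)}.
\end{prop}

\begin{proof}
By \eqref{gram}, the functions $f$ supported in $[0,a]$ with $G_f=0$ in
$L^2_\sigma$ form the null space of the nonnegative operator $I+F$ on $L^2(0,a)$.
Since $F$ is compact, this space has finite dimension.

We have
\[ G_f(\gl)=\int_0^\infty\big(e^{-i\gl\mu x}f^+(x)+H^*e^{i\gl\nu x}f^-(x)\big)dx .\]
So the amplitude of $G_f$ is obtained from $f^+$ on $t<0$, and from $f^-$ on $t>0$,
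by rescaling the components and applying an invertible matrix. Consequently each
function $e^{i\gl s}G_f$, $0\le s\le1$, equals $G_{f_s}$ for some $f_s$, and the
$f_s$ are supported in one bounded interval. If $f\ne0$, they are linearly
independent. If moreover $G_f=0$ in $L^2_\sigma$, they all lie in the null space
above, which is impossible.
\end{proof}

\begin{remark}
1. Condition (LM2) implies that $\sigma\in\cS(C^0)$ and that $g$ is continuous on
all of $\R$. Indeed, \eqref{gram}, applied to the translates in $\gl$ of fixed
functions $G_f$, shows that $\sigma(s+1)-\sigma(s)$ is bounded. Taking $f^-=0$ in
\eqref{gram} then gives $F_{jk}(x,t)=g_{jk}(\mu_kt-\mu_jx)$ for $j,k\le n$.

2. Continuity at the origin is not necessary. For continuous $Q$, formulas
\eqref{volt} and \eqref{qA} give
\[ B_1^{1/2}g(0+)B_1^{1/2}=-iU^*\cC^{-1}q(0),\qquad g(0-)=g(0+)^*.\]
Take $n=1$, $B_1=B_2=H=1$, $V=W=0$ and $q=1$. This system is of class $(T_B)$, but
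$g(0\pm)=\mp i/2$, so (LM2) fails. The jump can also be seen from
\[ \sigma'(\gl)=\frac1{2\pi}\sqrt{\frac{\gl+1}{\gl-1}}
   =\frac1{2\pi}\Big(1+\frac1\gl+O(\gl^{-2})\Big),\qquad|\gl|\to\infty .\]
Thus the necessity part of \cite[Theorem 5.2]{LM} must allow $F$ to jump. For Dirac
systems this phenomenon is the subject of \cite{AGKLS}.
\end{remark}

\end{document}
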